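# Achirality of links and the Alexander polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which kinds of achirality are possible for an algebraically split link in $S^3$ with nonzero multivariable Alexander polynomial. Such a link is absolutely chiral if it has 2, 4 or 6 components. For every even $n\ge 8$, however, there is a hyperbolic example with $n$ components, each invariant under one reflection of $S^3$. This strengthens the $\eta$-function criterion of Jiang, Lin, Wang and Wu, and decides a conjecture of Kadokami for every number of components. We also show that a two component $(1,-1)$-achiral link with linking number zero is a boundary link.

## §1. Introduction

A link can coincide with its mirror image in several ways, according to what happens to the orientations of its components. Let $L=K_1\cup\dots\cup K_n$ be an oriented link in $S^3$, and let $\epsilon=(\epsilon_1,\dots,\epsilon_n)$ with $\epsilon_i=\pm1$. Following [JLWW], we call $L$ *$\epsilon$-achiral* if some orientation-reversing diffeomorphism $h$ of $S^3$ satisfies $h(K_i)=\epsilon_iK_i$ for all $i$. We call $h$ an *achiral map*, and $\epsilon_i$ the *sign* of $K_i$. The map has *type* $[p,q]$ if $p$ components are preserved (sign $+1$) and $q$ are reversed (sign $-1$), so that $n=p+q$. A link with no achiral map is *absolutely chiral*.

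An achiral map negates linking numbers, so two components of the same sign have linking number zero. By a theorem of Hartley ([H]; see also [K1, Lemma 3.2]), two components of opposite signs have linking number zero or odd. The linking numbers say nothing when they all vanish, that is, when $L$ is *algebraically split*. For an algebraically split $\epsilon$-achiral link the following facts are known. Here $\Delta_L$ is the multivariable Alexander polynomial.

1. If $n=2$, the $\eta$-functions of Kojima and Yamasaki vanish [JLWW, Theorem 4.2]. These functions are determined up to units by Alexander polynomials, and they vanish whenever $\Delta_L$ does [KY], [Ji].
2. If $n=2$, then $(t_1-1)^2(t_2-1)^2$ divides $\Delta_L$. For every even $n$, certain specializations of $\Delta_L/\prod(t_i-1)$ vanish [K1].
3. If $n$ is even and all the $\epsilon_i$ are equal, then $\Delta_L=0$ (Kadokami and Kawauchi [KK, Theorem 1.3]).
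4. If all the $\epsilon_i$ are $-1$, then $L$ is rationally slice (Di Prisa, Lee and Şavk [DLS]).

Kadokami conjectured that $\Delta_L=0$ whenever $n$ is even, with no condition on $\epsilon$ [K1, Conjecture 1.1]. This holds for the prime links with at most 11 crossings [K2]. As far as we know, the case of mixed signs has remained open even for $n=2$.

We will see that the conjecture is true for $n=2,4,6$ and false for every even $n\geq 8$. In fact we find all the types that occur. *For $n=p+q\ge2$, there is an algebraically split link with $\Delta_L\ne0$ and an achiral map of type $[p,q]$ if and only if*

$$
\begin{cases}
p\ge1\ \text{ and }\ q\ne1, & \text{when $n$ is odd},\\
p\ge2\ \text{ and }\ q\ge6, & \text{when $n$ is even}.
\end{cases}\tag{1.1}
$$

This is Theorem 4.2. Theorem 5.2 gives the corresponding list for hyperbolic links, which contains counterexamples to the conjecture for all even $n\ge8$. By Hartley's theorem, "algebraically split" may be replaced in these statements by "all linking numbers are even".

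For two components with mixed signs, much more is true than (1) and (2): the link is a boundary link (Theorem 3.5). We also extend the chirality theorem for twisted Whitehead doubles of nontrivial knots in [JLWW] to a large class of patterns (Corollary 3.7).

Section 2 treats periodic achiral maps. The main case is a reflection, where a dimension count produces the numbers in (1.1). Section 3 reduces the general case to the periodic one by cutting along tori. This use of the torus decomposition goes back to [H] and [JLWW, §3], and our induction is similar in outline to that of [DLS]. Section 4 gives an explicit counterexample with eight components. Section 5 makes the examples hyperbolic, using theorems of Kawauchi and Myers.

*Notations and conventions.* Manifolds and maps between them are smooth. We write $X=S^3-\operatorname{Int}N(L)$, and assume that achiral maps preserve $N(L)$. The group $H_1(X)$ is free abelian on the meridians $m_i$, and a loop $\gamma$ represents $\sum \operatorname{lk}(\gamma,K_i)m_i$. The assignment $m_i\mapsto t_i$ defines a rank one local system on $X$ over the field $\mathbb Q(t_1,\dots,t_n)$. For a space or pair $Z$ mapping to $X$, we denote homology with these coefficients by $\mathcal H_*(Z)$, and call $Z$ *acyclic* if it vanishes. A split link has $\Delta_L=0$, so $X$ is irreducible when $\Delta_L\neq0$.

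The following standard facts will be used throughout.

**Lemma 1.1.** *(1) The conditions $\Delta_L\ne0$, $\mathcal H_1(X)=0$, and "$X$ is acyclic" are equivalent.*

*(2) An annulus, torus or solid torus in $X$ is acyclic if it contains a loop which is nonzero in $H_1(X)$.*

*(3) A finite CW pair mapping to $X$ is acyclic if its twisted homology vanishes after some substitution of nonzero rational numbers for the $t_i$.*

*Proof.* The polynomial $\Delta_L$ is the order of the first homology of the universal abelian cover, so it is nonzero exactly when $\mathcal H_1(X)=0$. Since $\mathcal H_0(X)=\mathcal H_3(X)=0$ and $\chi(X)=0$, this gives (1). Part (2) follows from the chain complex of a circle. For (3), note that a substitution cannot increase the ranks of the boundary matrices. ∎

## §2. Periodic achiral maps

By a *reflection* we mean an involution of $S^3$ whose fixed set is a 2-sphere. It exchanges the two balls bounded by that sphere.

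**Lemma 2.1.** *Let $L$ be algebraically split with $n\ge2$, and let $g$ be a periodic achiral map which reverses some component. Then $g$ is a reflection in a sphere $S$. The preserved components lie in $S$, and each reversed component meets $S$ transversely in two points.*

*Proof.* Let $K$ be a reversed component and $J$ any other component. Choose a $g$-invariant metric and a fixed point $x\in K$. The derivative $dg_x$ is $-1$ on the tangent line of $K$, so it is a rotation of the normal plane. Let $r$ be the order of this rotation.

Since $g$ reverses both $S^3$ and $K$, it acts trivially on $H^1(S^3-K)$. By averaging, we can represent a generator by a $g$-invariant closed 1-form. Integrating this form gives a map $f:S^3-K\to\mathbb R/\mathbb Z$ with $f\circ g=f+c$ for a constant $c$.

As $\operatorname{lk}(J,K)=0$, the restriction $f|_J$ lifts to a real function $\tilde f$. The difference $\tilde f\circ g-\tilde f$ is a constant lifting $c$. It is zero because $g$ is periodic, so $f\circ g=f$.

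Now take a small meridian of $K$ centered at $x$, on which $g$ acts as a rotation of order $r$. The restriction of $f$ to this meridian has degree $\pm1$ and is invariant under the rotation. Hence $r=1$.

Thus $dg_x$ is a reflection. The isometry $g^2$ has derivative the identity at $x$, so $g^2=\mathrm{id}$. The fixed set of $g$ contains a surface, so by Smith theory it is a 2-sphere $S$.

Every component of $L$ is invariant, so it meets $S$. A periodic map of a circle which has a fixed point is either the identity, or reverses orientation and has exactly two fixed points. In the latter case the tangent lines at these points are $(-1)$-eigenspaces of $dg$, so they are transverse to $S$. ∎

**Lemma 2.2.** *Let $Y$ be the exterior of $a\ge1$ disjoint proper arcs in a ball, and let $R\subset Y$ be a wedge of meridians, one for each arc. Suppose that $Y$ maps to $X$ so that these meridians are nonzero in $H_1(X)$. Then $\mathcal H_*(R)\to\mathcal H_*(Y)$ is an isomorphism. In particular $\mathcal H_0(Y)=\mathcal H_2(Y)=0$ and $\dim\mathcal H_1(Y)=a-1$.*

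*Proof.* The ordinary homology of $(Y,R)$ vanishes. Apply Lemma 1.1(3) with all $t_i=1$. ∎

Suppose now that a reflection $g$ in $S$ is an achiral map of type $[p,q]$ for $L$, with $q\ge1$. Let $C_1,\dots,C_p\subset S$ be the preserved components. They divide $S$ into $p+1$ regions, whose dual graph is a tree. The reversed components meet a ball $B$ bounded by $S$ in $q$ arcs.

The linking number of $C_i$ with a reversed component is $\pm1$ if $C_i$ separates the ends of the corresponding arc, and $0$ otherwise. So $L$ is algebraically split exactly when each arc has both ends in one region. We assume this.

Put $Y=X\cap B$, which is a copy of the exterior of the arcs. Put $F=X\cap S=F_0\cup\dots\cup F_p$, with one component in each region. Then $X=Y\cup_FgY$. Let $q_j$ be the number of arcs ending in the $j$th region, and let $b_j$ be the number of circles $C_i$ adjacent to that region. Then

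$$\sum q_j=q,\qquad \sum b_j=2p,\qquad \chi(F_j)=2-b_j-2q_j .$$

The meridians of the arcs generate $H_1(Y)$, and $g$ fixes their classes in $H_1(X)$. We may therefore use $g$ to identify the local systems on $Y$ and $gY$. Over $F_j$, where the two halves are glued, this identification is multiplication by a nonzero scalar $u_j$.

A meridian of $C_i$ leaves $Y$ through one region adjacent to $C_i$ and returns through the other. So the ratio of the two corresponding scalars is the variable of $C_i$ or its inverse. In particular, $u_0,\dots,u_p$ are pairwise distinct.

Write $H=\mathcal H_1(Y)$, and let $\iota:\mathcal H_1(F)\to H$ be induced by inclusion. By Lemma 2.2, the Mayer–Vietoris sequence becomes

$$0\to\mathcal H_2(X)\to\bigoplus_j\mathcal H_1(F_j)\xrightarrow{\ \Phi\ }H\oplus H\to\mathcal H_1(X)\to\bigoplus_j\mathcal H_0(F_j)\to0,\tag{2.1}$$

where

$$\Phi(\xi_0,\dots,\xi_p)=\Big(\sum_j\iota\xi_j,\ \sum_ju_j\,\iota\xi_j\Big).$$

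**Theorem 2.3.** *Let $L$ be algebraically split with $n\ge2$ and $\Delta_L\ne0$. Suppose $L$ has a periodic achiral map of type $[p,q]$ with $q\ge1$. Then $1\le p<q$. If $n$ is even, then $2\le p\le q-4$.*

*Proof.* By Lemma 2.1 we are in the situation just described. Since $X$ is acyclic, $\Phi$ is injective and $\mathcal H_0(F_j)=0$ for all $j$.

The boundary circles of $F$ parallel to the $C_i$ are preferred longitudes, so they vanish in $H_1(X)$. If $q_j=0$, such circles generate $\pi_1(F_j)$, and then $\mathcal H_0(F_j)\ne0$. Hence every $q_j\ge1$. Put

$$d_j=q_j-1\ge0,\qquad m=\sum_jd_j=q-p-1 .$$

Then $p<q$, and $\dim\mathcal H_1(F_j)=-\chi(F_j)=2d_j+b_j$. We claim that

$$2d_j\le m\quad\text{for every }j.\tag{2.2}$$

Let $\partial_0F_k$ be the union of the $b_k$ longitudes in $\partial F_k$. The local system is trivial on each of them, so each defines a class in $\mathcal H_1(F_k)$, up to a scalar. Since $F_k$ has other boundary circles, $\mathcal H_2(F_k,\partial_0F_k)=0$. These classes therefore span a subspace $\Gamma_k$ of dimension $b_k$.

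The two longitudes of $C_i$ in $\partial F$ are homotopic in $Y$. Hence $\Gamma=\sum_k\iota\Gamma_k\subset H$ has dimension at most $p$.

Fix $j$ and consider the subspace

$$U=\mathcal H_1(F_j)\oplus\bigoplus_{k\ne j}\Gamma_k,$$

which has dimension $2d_j+2p$. If $\xi\in U$ and $\Phi(\xi)=(y,z)$, then

$$z-u_jy=\sum_{k\ne j}(u_k-u_j)\,\iota\xi_k\in\Gamma .$$

Thus $\dim\Phi(U)\le\dim H+\dim\Gamma\le q-1+p$. Since $\Phi$ is injective, (2.2) follows.

If $p=0$, then (2.2) reads $2d_0\le d_0$. This gives $q=1$, contrary to $n\ge2$. So $p\ge1$.

If $n$ is even, then $m$ is odd, and (2.2) gives $d_j<m/2$ for every $j$. At least three of the $d_j$ must then be positive. Hence $p\ge2$ and $m\ge3$, that is, $q\ge p+4$. ∎

## §3. Achirality of satellite links

In this section we remove the assumption of periodicity. We begin with the familiar re-embedding of one side of a torus; compare [B, Proposition 3].

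Let $T$ be a torus dividing $S^3$ into $W_1$ and $W_2$. Let $\lambda_i$ be the essential simple curve on $T$ which is null-homologous in $W_i$. The curves $\lambda_1,\lambda_2$ form a basis of $H_1(T)$. Moreover $\lambda_2$ generates $H_1(W_1)\cong\mathbb Z$, and $\lambda_1$ generates $H_1(W_2)\cong\mathbb Z$. To *replace* $W_i$ means to remove it and glue in a solid torus $V_i$ with meridian $\lambda_i$.

**Lemma 3.1.** *The manifold $V_1\cup W_2$ is a 3-sphere. There is a map $S^3\to V_1\cup W_2$ which is the identity on $W_2$ and takes $W_1$ to $V_1$. Linking numbers of curves in $W_2$ are unchanged by the replacement.*

*Proof.* If $W_1$ is a solid torus, nothing has changed. Otherwise $W_2$ is a solid torus whose meridian meets $\lambda_1$ once, so $V_1\cup W_2\cong S^3$.

To define the map on $W_1$, send a surface bounded by $\lambda_1$ onto a meridian disk of $V_1$, and send the rest into the complementary ball. For a curve in $W_2$, the image of a Seifert surface is a chain bounded by that curve. It has the same intersections with other curves in $W_2$. ∎

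Now let $L$ be algebraically split, and suppose $T\subset\operatorname{Int}X$ has components of $L$ on both sides. Put $L_i=L\cap W_i$ and $X_i=X\cap W_i$. For a component $K$ of $L_i$, let $w(K)\in\mathbb Z$ be its class in $H_1(W_i)$.

For $K\subset L_1$ and $K'\subset L_2$ we have $\operatorname{lk}(K,K')=\pm w(K)w(K')$. So we may number the sides in such a way that $w$ vanishes on $L_1$. Let $K_0$ be the core of $V_2$, and define two links in 3-spheres by

$$L'=L_1\cup K_0\subset W_1\cup V_2,\qquad L''=L_2\subset V_1\cup W_2 .$$

Their exteriors are $X_1$ and $X_2\cup V_1$.

**Lemma 3.2.** *(1) The links $L'$ and $L''$ are algebraically split.*

*(2) We have $\Delta_L\ne0$ if and only if $w$ is nonzero on some component of $L_2$, $\Delta_{L'}\ne0$, and $\Delta_{L''}\ne0$.*

*(3) An achiral map $h$ of $L$ which preserves $T$ induces achiral maps of $L'$ and $L''$, agreeing with $h$ on $W_1$ and $W_2$ respectively. The sign of $K_0$ equals the sign of any component of $L_2$ on which $w\neq0$.*

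*Proof.* (1) Use Lemma 3.1, together with $\operatorname{lk}(K,K_0)=\pm w(K)=0$ for $K\subset L_1$.

(2) In $H_1(X)$ we have $\lambda_1=0$ and $\lambda_2=\pm\sum_{K_i\subset L_2}w(K_i)m_i$.

Suppose first that $w$ vanishes on $L_2$. Then the local system is trivial on $T$, so $\mathcal H_2(T)\ne0$. Each $X_i$ has boundary components other than $T$, so $\mathcal H_3(X,T)=0$. Hence $\mathcal H_2(X)\ne0$ and $\Delta_L=0$.

Otherwise $T$ is acyclic, so $\mathcal H_*(X)\cong\mathcal H_*(X_1)\oplus\mathcal H_*(X_2)$. The group $H_1(X_1)$ is free on $\lambda_2$ and the meridians of $L_1$, and it injects into $H_1(X)$. So $X_1$ is acyclic exactly when $\Delta_{L'}\ne0$.

Since $\lambda_1=0$ in $H_1(X)$, the local system on $X_2$ extends over $V_1$. Up to a field extension, the result is the standard local system of $L''$. The core of $V_1$ is homologous to $\pm\lambda_2$, so $V_1$ is acyclic. Thus $X_2$ is acyclic exactly when $\Delta_{L''}\ne0$.

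(3) The map $h$ preserves each $W_i$, hence each slope $\lambda_i$. It therefore extends over $V_1$ and $V_2$, preserving their cores. Let $\delta=\pm1$ be its action on $H_1(W_2)$. A component of $L_2$ with $w\ne0$ has sign $\delta$. So does $K_0$, which is parallel to the generator $\lambda_1$. ∎

An *invariant decomposition* for an achiral map $h$ is a finite $h$-invariant family $\mathcal T$ of disjoint tori in $\operatorname{Int}X$ which cuts $X$ into Seifert fibred pieces and hyperbolic pieces of finite volume. If $X$ is irreducible, one exists after an isotopy of $h$. This follows from the existence and uniqueness of the torus decomposition [JS], [Jo] and Thurston's hyperbolization theorem [T].

We do not require $\mathcal T$ to be minimal. Consequently, if the torus $T$ of Lemma 3.2(3) belongs to $\mathcal T$, then the members of $\mathcal T$ in $\operatorname{Int}X_1$ form an invariant decomposition for $L'$ with fewer tori.

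**Lemma 3.3.** *Let $L$ be algebraically split with $n\ge2$, and let $h$ be an achiral map with an invariant decomposition $\mathcal T$. Then one of the following holds.*

*(a) Some $T\in\mathcal T$ has components of $L$ on both sides and satisfies $h(T)=T$.*

*(b) An annulus in $X$ joins the preferred longitudes of two different components.*

*(c) There is an algebraically split link $L^0$, with exterior $X^0$, which has a periodic achiral map with the same signs as $h$. Moreover, there is a map $X\to X^0$ which is surjective on $\pi_1$ and restricts to a diffeomorphism of boundaries preserving meridians and longitudes.*

*Proof.* The dual graph of $\mathcal T$ is a tree, on which $h$ acts. It fixes each vertex whose piece meets $\partial X$, so it fixes the path between any two such vertices. If there are two such vertices, (a) holds. We may therefore assume that one $h$-invariant piece $M$ contains all of $\partial X$.

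Suppose $M$ is Seifert fibred. A vertical annulus joins a fiber on $\partial N(K_1)$ to a fiber on $\partial N(K_2)$. All preferred longitudes vanish in $H_1(X)$, so these two fibers represent multiples of $m_1$ and of $m_2$ respectively. They are homologous up to sign, so both multiples are zero. Hence the fibers are preferred longitudes, and (b) holds.

Suppose $M$ is hyperbolic. Each torus of $\partial M-\partial X$ bounds a region of $S^3$ disjoint from $L$ and from $\operatorname{Int}M$, and $h$ permutes these regions. Replace them one after another. By Lemma 3.1 we obtain an algebraically split link $L^0$ in a 3-sphere, and a map $X\to X^0$ which is the identity on $M$. This map is surjective on $\pi_1$, because $X^0$ is a Dehn filling of $M$.

By Mostow–Prasad rigidity and Waldhausen's theorem [W], $h|_M$ is isotopic to a periodic map which acts on $\partial M$ by Euclidean isometries. The new 3-sphere is the union of $M$ and solid tori, and the periodic map permutes their meridian slopes. So it extends radially over the solid tori to a periodic achiral map of $L^0$. The extension acts on the longitudes as $h$ does, and (c) holds. ∎

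**Theorem 3.4.** *Let $L$ be an algebraically split link with $n\geq2$ and $\Delta_L\ne0$. If $L$ has an achiral map of type $[p,q]$, then $p\ge1$ and $q\ne1$. If $n$ is even, then $p\ge2$ and $q\ge6$.*

*Proof.* Since $X$ is irreducible, there is an invariant decomposition $\mathcal T$. We argue by induction on $n$ and, for fixed $n$, on the number of tori in $\mathcal T$. We go through the cases of Lemma 3.3.

*Case (a).* By Lemma 3.2, the links $L'$ and $L''$ are algebraically split and have nonzero Alexander polynomials. They have achiral maps, say of types $[p',q']$ and $[p'',q'']$. The sign of $K_0$ also occurs in $L''$.

The link $L'$ has between $2$ and $n$ components and a decomposition with fewer tori, so the theorem holds for it. If $L''$ is a knot, then $[p,q]=[p',q']$ and we are done. Otherwise the theorem holds for $L''$ too, since it has fewer than $n$ components. According to the sign of $K_0$, we have either

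$$[p,q]=[p'+p''-1,\ q'+q'']\quad\text{with }p',p''\ge1,$$

or

$$[p,q]=[p'+p'',\ q'+q''-1]\quad\text{with }q',q''\ge1 .$$

In both cases $p\ge\max(p',p'')\ge1$ and $q\ge\max(q',q'')$. If $q'=q''=0$, then $q=0$, and otherwise $q\ge2$. Finally, if $n$ is even, then one of $L'$, $L''$ has an even number of components. Hence $p\ge2$ and $q\ge6$.

*Case (b).* Say the annulus joins $K_1$ to $K_2$. A regular neighborhood $N$ in $X$ of the union of the annulus, $\partial N(K_1)$ and $\partial N(K_2)$ is a product $P\times S^1$. Here $P$ is a pair of pants and the $S^1$ factor is a longitude.

The local system is trivial on $S^1$, and $\chi(P)\ne0$. So $\mathcal H_*(N)=\mathcal H_*(P)\otimes H_*(S^1)\ne0$. The third boundary torus of $N$ contains a loop of class $\pm m_1\pm m_2$, so it is acyclic. Therefore $\mathcal H_*(N)$ is a summand of $\mathcal H_*(X)$, contradicting $\Delta_L\ne0$.

*Case (c).* The map $X\to X^0$ is surjective on $\pi_1$, hence on $\mathcal H_1$. So $\Delta_{L^0}\ne0$. If $q\ge1$, apply Theorem 2.3 to $L^0$. If $q=0$, then $n$ is odd by the theorem of Kadokami and Kawauchi quoted as (3) in §1, and there is nothing more to prove. ∎

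Recall that a *boundary link* is a link whose components bound pairwise disjoint Seifert surfaces. For a boundary link with at least two components, the Alexander polynomial and all Milnor invariants vanish.

**Theorem 3.5.** *A two component $(1,-1)$-achiral or $(-1,1)$-achiral link with linking number zero is a boundary link.*

*Proof.* A split link is a boundary link, so we may assume that there is an invariant decomposition $\mathcal T$. We use induction on the number of its tori, and apply Lemma 3.3.

In case (a), number the components so that $L_i=K_i$, with $w(K_1)=0$. If also $w(K_2)=0$, then each $K_i$ bounds a Seifert surface in $W_i$, and we are done.

Otherwise $K_0$ has the sign of $K_2$, so $L'=K_1\cup K_0$ is a boundary link by induction. Hence $K_1$ and $\lambda_1$ bound disjoint oriented surfaces $G_1$ and $G_0$ in $W_1$. The knot $K_2$ cobounds an embedded oriented surface in $W_2$ with $|w(K_2)|$ parallel copies of $\lambda_1$. Capping this surface off with parallel copies of $G_0$ gives a Seifert surface of $K_2$ disjoint from $G_1$.

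In case (b), the components are untwisted parallel copies of one knot. They bound parallel Seifert surfaces.

In case (c), Lemma 2.1 shows that one component of $L^0$ lies in the sphere $S$ of a reflection. The other component meets $S$ in two points, which lie on the same side of the first. The disk on the other side shows that $L^0$ is split. Take disjoint Seifert surfaces for $L^0$, and make the map $X\to X^0$ transverse to them, keeping it fixed on the boundary. Their preimages contain disjoint Seifert surfaces for $L$. ∎

**Corollary 3.6.** *Let $L$ be algebraically split with $\Delta_L\ne0$.*

*(1) If $n=2$, $4$ or $6$, then $L$ is absolutely chiral.*

*(2) If $n=3$ and $L$ is $\epsilon$-achiral, then $\epsilon_1\epsilon_2\epsilon_3=1$.*

*Proof.* By Theorem 3.4, an even $n$ is at least $8$, and for $n=3$ only the types $[3,0]$ and $[1,2]$ are possible. ∎

For the next corollary we use the terminology of [JLWW, §§2–3]. Let $P$ be a link in an unknotted solid torus $V$. Denote by $\hat P$ the union of $P$ and the core of the complementary solid torus, and by $P^r$ the result of $r$ full twists of $V$. Let $J$ be a link whose first component bounds no disk with interior disjoint from $J$. Let $P(J)$ be the satellite formed along that component. Theorem 3.1 of [JLWW] implies that if $P$ is essential and atoroidal and $\hat P$ is absolutely chiral, then $P(J)$ is absolutely chiral.

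**Corollary 3.7.** *Let $P$ be an essential atoroidal link in $V$ with $1$, $3$ or $5$ components. Suppose $\hat P$ is algebraically split and $\Delta_{\hat P}\ne0$. Then $P^r(J)$ is absolutely chiral for every $r$ and every $J$ as above.*

*Proof.* Twisting does not change the exterior of $\hat P$, so the Alexander polynomial stays nonzero. It does not change the linking numbers either, since all winding numbers are zero. Apply Corollary 3.6(1) and the theorem just quoted to $P^r$. ∎

Twisted Whitehead doubles are the case in which $\hat P$ is the Whitehead link, whose polynomial is $(t_1-1)(t_2-1)$.

## §4. Achiral links with nonzero Alexander polynomial

The proof of Theorem 2.3 tells us where to look for a link of type $[2,6]$. There must be three regions, each containing the ends of two arcs. We construct such a link from a braid.

Let $D=[0,7]\times[-1,1]$, with marked points $(1,0),\dots,(6,0)$. In the ball $B=D\times[0,1]$, place the braid

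$$\beta=\sigma_2^2\,\sigma_3\,\sigma_4^2\,\sigma_3\,\sigma_1\,\sigma_2^2\,\sigma_3\,\sigma_5\,\sigma_4^2,$$

read from top to bottom. On $\partial B$ take the two circles

$$C_1=\partial\big(\{\tfrac52\}\times[-1,1]\times[0,1]\big),\qquad C_2=\partial\big(\{\tfrac92\}\times[-1,1]\times[0,1]\big).$$

Double $B$ along its whole boundary to obtain $S^3$. The strings double to six circles. Together with $C_1$ and $C_2$ they form a link $L_\beta$.

Exchanging the two copies of $B$ is a reflection, and it is an achiral map of type $[2,6]$. The permutation of $\beta$ is $(12)(34)(56)$, so each string has both ends in one region. Hence $L_\beta$ is algebraically split.

**Theorem 4.1.** *The Alexander polynomial of $L_\beta$ is nonzero.*

*Proof.* Orient the six reversed components so that all strings of $\beta$ run in the same direction. Substitute $2$ for their variables, and $3$ and $5$ for the variables of $C_1$ and $C_2$. In this proof, $\mathcal H_*$ denotes homology with the resulting rational coefficients.

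The space $Y$ is homotopy equivalent to a wedge of six circles, so (2.1) is still valid. The scalars $u_0,u_1,u_2$ are still distinct. By Lemma 1.1(3) and the Euler characteristic, it suffices to show that $\Phi$ is injective.

The back face $[0,7]\times\{1\}\times[0,1]$ of $B$ is contractible and meets each $F_j$ in a rectangle. We use it as a base point $*$. Let $x_1,\dots,x_6$ be the standard meridians in the top face, so that $x_1\cdots x_k$ encloses the first $k$ marked points. Let $y_1,\dots,y_6$ be the corresponding loops in the bottom face. Our convention is that passing down through $\sigma_i$ changes the loops $(a,b)$ in positions $i,i+1$ into $(aba^{-1},a)$.

The space $\mathcal H_1(Y,*)\cong\mathbb Q^6$ has basis $e_i=[x_i]$. Its subspace $H=\mathcal H_1(Y)$ consists of the vectors with coordinate sum zero. For meridians $a,b$, Fox calculus gives

$$[ab]=[a]+2[b],\qquad [aba^{-1}]=2[b]-[a].$$

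So on pairs of vectors in positions $i,i+1$ we have

$$\sigma_i:(a,b)\mapsto(2b-a,\ a),\qquad \sigma_i^2:(a,b)\mapsto(3a-2b,\ 2b-a).$$

Starting from $e_1,\dots,e_6$, we obtain the vectors $v_i=[y_i]$ as follows.

| factor | new vector in position $i$ | new vector in position $i+1$ |
|---|---|---|
| $\sigma_2^2$ | $(0,3,-2,0,0,0)$ | $(0,-1,2,0,0,0)$ |
| $\sigma_3$ | $(0,1,-2,2,0,0)$ | $(0,-1,2,0,0,0)$ |
| $\sigma_4^2$ | $(0,-3,6,0,-2,0)$ | $(0,1,-2,0,2,0)$ |
| $\sigma_3$ | $(0,-7,14,-2,-4,0)$ | $(0,1,-2,2,0,0)$ |
| $\sigma_1$ | $v_1=(-1,6,-4,0,0,0)$ | $(1,0,0,0,0,0)$ |
| $\sigma_2^2$ | $v_2=(3,14,-28,4,8,0)$ | $(-1,-14,28,-4,-8,0)$ |
| $\sigma_3$ | $v_3=(1,16,-32,8,8,0)$ | $(-1,-14,28,-4,-8,0)$ |
| $\sigma_5$ | $(0,-1,2,0,-2,2)$ | $v_6=(0,1,-2,0,2,0)$ |
| $\sigma_4^2$ | $v_4=(-3,-40,80,-12,-20,-4)$ | $v_5=(1,12,-24,4,4,4)$ |

Number the regions from left to right. The group $\pi_1(F_0)$ is free on $x_1,x_2,y_1,y_2$, and $\pi_1(F_2)$ is free on $x_5,x_6,y_5,y_6$. The group $\pi_1(F_1)$ is free on $x_3,x_4,y_3,y_4$ and a loop parallel to $C_1$. In $Y$, the last loop is $(y_1y_2)(x_1x_2)^{-1}$, up to inversion and conjugation. Its class is therefore a nonzero multiple of

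$$c=v_1+2v_2-e_1-2e_2=(4,32,-60,8,16,0).$$

Write $z_1,\dots,z_6$ for the coordinates of $\mathbb Q^6$. From the table, the images $E_j$ of $\mathcal H_1(F_j,*)$ in $\mathbb Q^6$ are

$$
\begin{aligned}
E_0&=\langle e_1,e_2,v_1,v_2\rangle=\{z_5=2z_4,\ z_6=0\},\\
E_1&=\langle e_3,e_4,v_3,v_4,c\rangle=\{z_2=2z_5\},\\
E_2&=\langle e_5,e_6,v_5,v_6\rangle=\{z_3=-2z_2,\ z_4=4z_1\}.
\end{aligned}
$$

Their dimensions are $4,5,4$, which are the ranks of the three free groups. So $\iota$ is injective on each $\mathcal H_1(F_j)$, with image in $E_j\cap H$.

The intersection $E_0\cap E_1\cap E_2$ is the line spanned by $(1,16,-32,4,8,0)$. This vector has coordinate sum $-3$. Hence

$$E_0\cap E_1\cap E_2\cap H=0 .$$

Suppose $\Phi(\xi_0,\xi_1,\xi_2)=0$. Then

$$(u_0-u_1)\,\iota\xi_0=(u_1-u_2)\,\iota\xi_2,\qquad (u_1-u_0)\,\iota\xi_1=(u_0-u_2)\,\iota\xi_2 .$$

The three vectors $\iota\xi_j$ are thus nonzero scalar multiples of one another, and so they lie in $E_0\cap E_1\cap E_2\cap H$. Therefore all $\xi_j=0$. ∎

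The remaining examples are built from the Borromean rings $L_B$, which have $\Delta_{L_B}=(t_1-1)(t_2-1)(t_3-1)$. Realize $L_B$ as three ellipses centered at the origin, one in each coordinate plane of $\mathbb R^3$. Reflection in a coordinate plane is an achiral map of type $[1,2]$. The map $x\mapsto-x$ is an achiral map of type $[3,0]$.

**Theorem 4.2.** *Let $n=p+q\ge2$. There is an algebraically split link with nonzero Alexander polynomial and an achiral map of type $[p,q]$ if and only if* (1.1) *holds.*

*Proof.* Necessity is Theorem 3.4.

For sufficiency, take two algebraically split links with achiral maps, and form their connected sum along components of the same sign. The result is algebraically split. It is achiral with the inherited signs, because connected sum along specified oriented components is well defined and commutes with taking mirror images and with reversing orientations.

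The exterior of the sum is the union of the two exteriors along a meridional annulus, which is acyclic. So the sum has nonzero Alexander polynomial if both summands do.

We can thus add the following pairs to the type of an example:

- $[2,0]$, by summing with $L_B$ of type $[3,0]$ along a preserved component;
- $[0,2]$, by summing with $L_B$ of type $[1,2]$ along a preserved component;
- $[1,1]$, by summing with $L_B$ of type $[1,2]$ along a reversed component.

Start with the unknot of type $[1,0]$, with $L_B$ of type $[1,2]$, and with $L_\beta$ of type $[2,6]$. The third operation gives the types $[2,3]$ and $[3,7]$. Every pair satisfying (1.1) is obtained from one of $[1,0]$, $[2,3]$, $[2,6]$, $[3,7]$ by adding copies of $[2,0]$ and $[0,2]$. ∎

## §5. Hyperbolic links

Most of the links just constructed are composite. We finish by determining the types of the hyperbolic examples.

Call a compact connected orientable 3-manifold *excellent* if it is irreducible, boundary-irreducible, atoroidal and anannular, and is not a ball. A compact hyperbolic manifold with totally geodesic boundary is excellent. An excellent link exterior is hyperbolic by [T]. We need two further results.

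**(A)** (Kawauchi [Ka, Theorem 1.1], for tangles.) Let $A$ consist of at least two disjoint proper arcs in a ball $B$, with exterior $Y$. Then there is a system of arcs $A^*$ in $B$, joining the same pairs of points, whose exterior $Y^*$ is hyperbolic with totally geodesic boundary. Moreover, there is a map $\psi:Y^*\to Y$ which is a diffeomorphism on the boundary and the identity on $Y^*\cap\partial B$. (The map $\psi$ is the restriction of an almost identical imitation map.)

**(B)** (Myers [M, Lemma 2.1].) Cut a compact connected 3-manifold along a proper two-sided surface $F$. Suppose that every resulting piece is excellent, and that every component of $F$ has negative Euler characteristic. Suppose also that the two copies of $F$, and the closure of their complement in the boundary of the pieces, are incompressible. Then the manifold is excellent.

**Lemma 5.1.** *Let $L$ be algebraically split with $n\ge2$ and $\Delta_L\ne0$. Let $g$ be an achiral map which is either a reflection with $q\ge1$, or the map $x\mapsto-x$ of $\mathbb R^3\cup\infty$ with $q=0$. Then there is a hyperbolic algebraically split link $L^*$ with $\Delta_{L^*}\ne0$ for which $g$ is an achiral map of the same type.*

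*Proof.* In the first case, let $S$ be the fixed sphere. In the second case $L$ misses $0$ and $\infty$, and we let $S$ be a plane through $0$ transverse to $L$, together with $\infty$. In both cases $g$ exchanges the two balls $B$ and $gB$ bounded by $S$.

The components not contained in $S$ meet $B$ in a system of arcs $A$. There are at least two arcs: in the first case by Theorem 2.3, and in the second because every component meets $B$.

Replace $A$ by the system $A^*$ of (A), and replace $gA$ by $gA^*$. Call the resulting link $L^*$. The pairing of the endpoints is unchanged, so $g$ is an achiral map of $L^*$ of the same type. The link $L^*$ is algebraically split. In the first case this is because the ends of each arc lie in one region, and in the second because all signs are equal.

With $F=X\cap S$, the two exteriors are $X=Y\cup_FgY$ and $X^*=Y^*\cup_FgY^*$. The maps $\psi$ and $g\psi g$ combine to a map $X^*\to X$, which is the identity on $F$ and takes meridians to meridians.

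Choose a wedge $R$ of meridians of the arcs in $\partial B$. Since $\psi$ is the identity on $R$, Lemma 2.2 shows that $\psi$ induces an isomorphism on $\mathcal H_*$. The same holds for $g\psi g$. By the Mayer–Vietoris sequence and the five lemma, $X^*$ is acyclic. Thus $\Delta_{L^*}\ne0$.

It remains to check the hypotheses of (B). In the first case all $q_j,b_j\ge1$, by Theorem 2.3 and its proof, so $\chi(F_j)<0$. In the second case $F$ is a sphere with at least four holes.

The closure of $\partial Y^*-F$ consists of annuli. Their cores are meridians of the arcs and, in the first case, the circles $C_i$. The meridians are nonseparating in $\partial Y^*$, and each $C_i$ has a surface of positive genus on both sides. So all these curves are essential in the incompressible surface $\partial Y^*$. It follows that $F$ and the annuli are incompressible in $Y^*$, and likewise in $gY^*$. By (B), $X^*$ is excellent, hence hyperbolic. ∎

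**Theorem 5.2.** *Let $n=p+q\ge2$. There is a hyperbolic algebraically split link with nonzero Alexander polynomial and an achiral map of type $[p,q]$ if and only if one of the following holds:*

*(1) $n$ is odd and $q=0$;*

*(2) $n$ is odd and $1\le p<q$;*

*(3) $n$ is even and $2\le p\le q-4$.*

*Proof.* As in the proof of Lemma 3.3, an achiral map of a hyperbolic link may be taken to be periodic. Necessity then follows from Theorem 2.3 when $q\ge1$, and from Theorem 3.4 when $q=0$. For sufficiency, it is enough to find links satisfying the hypotheses of Lemma 5.1.

A connected sum of two links with reflections, along components of the same sign, can be formed equivariantly by removing small invariant balls centered at fixed points on those components. Summing with $L_B$ in this way adds $[0,2]$ or $[1,1]$ to the type. Starting from $L_B$ we obtain all the types in (2). Starting from $L_\beta$ we obtain all the types in (3).

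For (1), let $g(x)=-x$ and start with $L_B$. Suppose $L$ is an example with $n$ components, and let $K$ be one of them. Let $\ell$ be a line through the origin lying in no coordinate plane, completed by $\infty$. Let $V$ be the complement of a thin invariant open neighborhood of $\ell$. Then $V$ is a solid torus containing $L_B$, and each ellipse has winding number $\pm1$ in it.

On both $V$ and an invariant neighborhood $N(K)$, the map $g$ is conjugate to the involution $(z,w)\mapsto(-z,\bar w)$ of $S^1\times D^2$. So there is an equivariant diffeomorphism $V\to N(K)$. It matches the preferred longitudes, since only one longitude slope is invariant under this involution.

Replace $K$ by the image of $L_B$. The new link has $n+2$ components, all preserved by $g$, so it is algebraically split. Apply Lemma 3.2(2) to $T=\partial N(K)$. Here $L'=L$, and $L''$ is $L_B$ or its mirror image. Hence the new link has nonzero Alexander polynomial. By induction we obtain every odd $n\ge3$. ∎

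Taking $[p,q]=[2,n-2]$ gives a hyperbolic counterexample to Kadokami's conjecture for each even $n\ge8$. By Corollary 3.6, there is no counterexample of any kind with fewer components.
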